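\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\avg}[1]{\langle #1 \rangle}

\begin{document}
\title{A short proof that the square maximizes the fundamental Laplace--Neumann eigenvalue on quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Endo and Osting that $|Q|\mu_1(Q)\le\pi^2$ for every convex quadrilateral $Q$, with equality only for squares. The proof applies Rayleigh's principle to linear functions, to a sum of three plane waves, and to an eigenfunction of the square transplanted to the two triangles cut out by a diagonal. The integrals that enter are evaluated exactly, and each trial function gives a polynomial inequality in the shape parameters. The first two show that a quadrilateral with $|Q|\mu_1(Q)\ge\pi^2$ has nearly equal and nearly perpendicular diagonals. The third, summed over the two diagonals, shows that it is a square. There is no computer assistance and no division into cases.
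\end{abstract}

\maketitle

\section{Introduction}\label{s:Intro}

P\'olya and Szeg\H{o} asked whether the regular $n$-gon has the least first Laplace--Dirichlet eigenvalue among $n$-gons of a given area, and answered the question for $n=3,4$ by symmetrization~\cite{PSz}. For the first nonzero Laplace--Neumann eigenvalue $\mu_1$, the Szeg\H{o}--Weinberger inequality~\cite{Sz,We} suggests that the regular $n$-gon is instead a maximizer. Laugesen and Siudeja proved this for triangles~\cite{LS}, and the square was shown to be optimal among parallelograms in~\cite{HLL,LR}. Our subject is the following theorem of Endo and Osting~\cite{EO}.

\begin{theorem}\label{t:Main}
Every convex planar quadrilateral $Q$ satisfies $|Q|\,\mu_1(Q)\le\pi^2$, and equality holds if and only if $Q$ is a square.
\end{theorem}

The proof in~\cite{EO} uses interval arithmetic, with more than $10^5$ parameter boxes in each of its two steps. Two recent preprints treat simple polygons with any number of sides. Luo and Xie~\cite{LX} quote~\cite{EO} for convex quadrilaterals. Wang~\cite[Section~3]{Wang} gives a proof of Theorem~\ref{t:Main} without a computer, and this is the work closest to ours. It first excludes, by a cubic trial function, the quadrilaterals whose diagonals cross far from a midpoint. On the others it uses linear functions together with $\sin\pi x$, $\sin\pi y$ and $xy$ in affine coordinates. The resulting matrix entries are transcendental functions of the shape. They are estimated one at a time, by Taylor bounds and an infinite product, and combined through a long chain of decimal inequalities.

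We choose trial functions for which no integral has to be estimated. The theorem then follows from three polynomial bounds (Lemmas~\ref{l:linear}, \ref{l:waves} and~\ref{l:transplant}) and a page of algebra that treats all convex quadrilaterals at once. From spectral theory we need only Rayleigh's principle and the value of $\mu_1$ for a square.

Each of the three bounds has antecedents. The step with linear functions is shared with~\cite{Wang}, where the covariance formula \eqref{e:cov} appears in the same coordinates; see also~\cite[Section~7]{Ji}. Plane waves of a fixed frequency were used as Neumann trial functions by Friedlander~\cite{Fr}, and were linked to the zeros of the Fourier transform of the domain by Benguria, Levitin and Parnovski~\cite{BLP}. Lemma~\ref{l:waves} reflects the fact that every quadrilateral tiles the plane by half-turns. It thus descends from the tiling bounds of P\'olya and Kellner~\cite{Po,Ke}, and it rests on the same idea as the shifted dual-lattice waves of He, Jiang, Lin and Wang~\cite[Section~5]{HJLW}. Transplantation is a method of P\'olya and Schiffer~\cite{PSc}, applied with affine maps to triangles in~\cite{LS} and to parallelograms in~\cite{LR}; for a rhombus, Lemma~\ref{l:transplant} reduces to a bound in~\cite{LR}. What we add is the choice of unequal amplitudes on the two sides of a diagonal, and the observation that the three bounds together settle the problem.

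\subsection*{Outline of the paper}
Section~\ref{s:Param} describes a quadrilateral by its diagonals and bounds their lengths. Section~\ref{s:Trial} constructs the two main trial functions and explains how they will be combined. Section~\ref{s:Max} proves Theorem~\ref{t:Main}.

\subsection*{Numerical input}
Two constants occur throughout:
\begin{equation}\label{e:constants}
m:=\frac{8}{\pi^2}=0.81056\ldots,\qquad \kappa:=\frac{1-m}{2}.
\end{equation}
We use only that $0.81<m<0.8106$, so that $m^2<0.6571$ and $0<\kappa<0.095$.

\section{Parameterization by the diagonals}\label{s:Param}

Since $|Q|\mu_1(Q)$ is invariant under dilation, we assume from now on that $|Q|=2$. The square of this area has $\mu_1=\pi^2/2$. It therefore suffices to show that a convex quadrilateral with
\begin{equation}\label{e:competitor}
\mu_1(Q)\;\ge\;\frac{\pi^2}{2}
\end{equation}
is a square. Write $\avg{u}:=\frac12\int_Q u$ and $\Var(u):=\avg{|u|^2}-|\avg{u}|^2$. Rayleigh's principle states that
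\begin{equation}\label{e:Rayleigh}
\mu_1(Q)\,\Var(u)\;\le\;\avg{|\nabla u|^2}\qquad\text{for all }u\in H^1(Q;\mathbb C).
\end{equation}

\subsection*{Parameterization}
Put the origin where the diagonals cross, and let $2\p$ and $2\q$ be the diagonal vectors. The vertices of $Q$, in cyclic order, are then
\[
(s+1)\p,\qquad (t+1)\q,\qquad (s-1)\p,\qquad (t-1)\q
\]
for some $s,t\in(-1,1)$; see Figure~\ref{fig:Q}. Set
\[
a:=|\p|^2,\qquad b:=|\q|^2,\qquad c:=\p\cdot\q .
\]
Replacing $(\q,t)$ by $(-\q,-t)$ if necessary, we assume $c\ge0$. The area of $Q$ is $2|\p\times\q|$, so $|\p\times\q|=1$, that is,
\begin{equation}\label{e:area}
ab\;=\;1+c^2 .
\end{equation}
The square corresponds to $a=b=1$ and $c=s=t=0$. The two diagonals play the same role, so each inequality below remains true under the exchange
\begin{equation}\label{e:swap}
(a,s)\;\longleftrightarrow\;(b,t).
\end{equation}

Define coordinates $\xi,\eta$ by $\x=\xi\p+\eta\q$; the area element is $d\xi\,d\eta$. The vectors $\p^*:=\nabla\xi$ and $\q^*:=\nabla\eta$ form the basis dual to $\p,\q$. Inverting the Gram matrix of $\p,\q$ gives
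\begin{equation}\label{e:dual}
|\p^*|^2=b,\qquad |\q^*|^2=a,\qquad \p^*\cdot\q^*=-c,\qquad |\p^*\times\q^*|=1 .
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.9, every node/.style={font=\small}]
  \draw[thick, fill=blue!8] (1.35,0)--(0.195,1.3)--(-0.65,0)--(-0.105,-0.7)--cycle;
  \draw[gray, dashed] (-0.65,0)--(1.35,0);
  \draw[red!75, thick] (-0.105,-0.7)--(0.195,1.3);
  \fill (0,0) circle (0.02) node[below right] {$\mathbf 0$};
  \node[right] at (1.35,0) {$(s+1)\p$};
  \node[left] at (-0.65,0) {$(s-1)\p$};
  \node[above] at (0.195,1.3) {$(t+1)\q$};
  \node[below] at (-0.105,-0.7) {$(t-1)\q$};
  \node at (0.55,0.3) {$T_+$};
  \node at (-0.2,0.25) {$T_-$};
\end{tikzpicture}
\caption{The quadrilateral $Q$, divided by one diagonal into triangles $T_\pm$ of areas $1\pm s$.}
\label{fig:Q}
\end{figure}

\subsection*{Reduction to a bounded set}
Linear trial functions bound the lengths of the diagonals.

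\begin{lemma}[Linear functions]\label{l:linear}
We have $a\,\mu_1(Q)\le 6$ and $(3+s^2)\,\mu_1(Q)\le 18\,b$.
\end{lemma}

\begin{proof}
In the $(\xi,\eta)$-plane, $Q$ consists of four right triangles with legs $1\pm s$ and $1\pm t$. Adding their moments gives
\[
\int_Q\xi^j\eta^k=\frac{j!\,k!}{(j+k+2)!}\,\bigl[(s+1)^{j+1}-(s-1)^{j+1}\bigr]\bigl[(t+1)^{k+1}-(t-1)^{k+1}\bigr].
\]
Thus $\avg{\xi}=\frac23s$, $\avg{\xi^2}=\frac16(1+3s^2)$ and $\avg{\xi\eta}=\frac13st$, and similarly for $\eta$. For real $\alpha,\beta$ we obtain
\begin{equation}\label{e:cov}
\begin{aligned}
18\Var(\alpha\xi+\beta\eta)&=(3+s^2)\alpha^2-4st\,\alpha\beta+(3+t^2)\beta^2\\
&=3\alpha^2+(s\alpha-2t\beta)^2+3(1-t^2)\beta^2\;\ge\;3\alpha^2 .
\end{aligned}
\end{equation}
The function $u=\p\cdot\x=a\xi+c\eta$ has $|\nabla u|^2=a$ and $\Var(u)\ge a^2/6$. The function $u=\xi$ has $|\nabla u|^2=b$ and $\Var(u)=(3+s^2)/18$. Apply \eqref{e:Rayleigh} to each.
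\end{proof}

\section{Two trial functions and strategy of proof}\label{s:Trial}

In this section we prove two upper bounds for $\mu_1(Q)$. Both hold for every convex quadrilateral of area $2$, and both are equalities for the square.

\subsection*{Three plane waves}
The first bound does not involve $s$ or $t$.

\begin{lemma}[Plane waves]\label{l:waves}
We have $\mu_1(Q)\le\frac{\pi^2}{4}\,ab\,(a+b-2c)$.
\end{lemma}

\begin{proof}
The midpoints of the sides are the four points $\frac12(s\pm1)\p+\frac12(t\pm1)\q$, and they differ by integer combinations of $\p$ and $\q$. Let $\z$ be one of them, and let $\bk$ be a nonzero vector of the lattice $\Lambda:=\pi\Z\,\p^*+\pi\Z\,\q^*$. Then $\bk\cdot(\x-\z)\in\pi\Z$ at every midpoint $\x$. Hence $\sin(\bk\cdot(\x-\z))$ is odd about the midpoint of each side, and its integral over that side vanishes. The outer normal $\mathbf n$ is constant on each side, so the divergence theorem gives
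\begin{equation}\label{e:orth}
|\bk|^2\int_Q\cos\bigl(\bk\cdot(\x-\z)\bigr)\;=\;\int_{\partial Q}(\bk\cdot\mathbf n)\,\sin\bigl(\bk\cdot(\x-\z)\bigr)\;=\;0 .
\end{equation}

By \eqref{e:dual}, the triangle with vertices $\mathbf 0,\ \pi\p^*,\ -\pi\q^*$ has area $\pi^2/2$ and sides $\pi\sqrt a$, $\pi\sqrt b$, $\pi\sqrt{a+b-2c}$. Its circumradius $R$ is the product of the sides divided by four times the area, so
\[
R^2=\tfrac{\pi^2}{4}\,ab\,(a+b-2c).
\]
Let $\bk_1,\bk_2,\bk_3$ be the vectors from the circumcenter to the vertices. They have length $R$, and their differences are nonzero elements of $\Lambda$. For \emph{real} $\gamma_1,\gamma_2,\gamma_3$, put
\[
u(\x):=\sum_{j=1}^3\gamma_j\,e^{i\bk_j\cdot(\x-\z)} .
\]
Because the coefficients are real, the cross terms in $|u|^2$ and $|\nabla u|^2$ are multiples of the functions $\cos((\bk_j-\bk_l)\cdot(\x-\z))$ with $j\ne l$. So \eqref{e:orth} gives
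\[
\avg{|u|^2}=\sum_j\gamma_j^2,\qquad \avg{|\nabla u|^2}=R^2\sum_j\gamma_j^2 .
\]
The condition $\avg{u}=0$ consists of two real linear equations in three unknowns, so it has a nonzero solution. For that solution, \eqref{e:Rayleigh} gives $\mu_1(Q)\le R^2$.
\end{proof}

\subsection*{An eigenfunction of the square}
On the square $\{|X|+|Y|<1\}$, put $y_\pm:=X\pm Y$ and consider the Neumann eigenfunction
\[
U(X,Y):=\sin\frac{\pi y_+}{2}+\sin\frac{\pi y_-}{2}=2\sin\frac{\pi X}{2}\,\cos\frac{\pi Y}{2},
\]
which vanishes on the diagonal $X=0$. Let $T$ be the half of the square where $X>0$, a triangle of area $1$. With $m$ and $\kappa$ as in \eqref{e:constants},
\begin{equation}\label{e:U}
\int_TU=m,\quad \int_TU^2=1,\quad \int_TU_X^2=\frac{\pi^2}{2}(1-\kappa),\quad \int_TU_Y^2=\frac{\pi^2}{2}\kappa,\quad \int_TU_XU_Y=0 .
\end{equation}
Indeed, integration in $Y$ turns the first integral into $\frac4\pi\int_0^1\sin\pi X\,dX$, and the last integrand is odd in $Y$. The other three integrands are even in $X$, so their integrals equal their averages over $(y_+,y_-)\in(-1,1)^2$. Since $U_X$ and $U_Y$ are $\frac\pi2\bigl(\cos\frac{\pi y_+}{2}\pm\cos\frac{\pi y_-}{2}\bigr)$, these averages are $1$ and $\frac{\pi^2}{4}(1\pm m)$.

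We transplant $U$ to each of the triangles $T_\pm$ of Figure~\ref{fig:Q}, with opposite signs, and with amplitude equal to the square of the area of the triangle.

\begin{lemma}[Transplantation across a diagonal]\label{l:transplant}
Let $A:=1+3s^2$ and $B:=1+10s^2+5s^4$. Then
\begin{equation}\label{e:transplant}
\frac{2\mu_1(Q)}{\pi^2}\,\Bigl[B-m^2s^2(3+s^2)^2\Bigr]\;\le\;\bigl((1-\kappa+\kappa t^2)\,b+4\kappa c\bigr)A+\kappa aB ,
\end{equation}
and the quantity in square brackets is nonnegative.
\end{lemma}

\begin{proof}
Put $w_\pm:=1\pm s$ and $\bd_\pm:=\pm w_\pm\p-t\q$. The affine map
\[
\Phi_\pm(X,Y):=t\q+X\bd_\pm+Y\q
\]
sends $T$ onto the triangle $T_\pm$ with vertices $(t+1)\q$, $(t-1)\q$, $(s\pm1)\p$. Its Jacobian has absolute value $|\bd_\pm\times\q|=w_\pm$. By the chain rule, $f_\pm:=U\circ\Phi_\pm^{-1}$ satisfies $|\nabla f_\pm|\circ\Phi_\pm=|U_X\q-U_Y\bd_\pm|/w_\pm$. Hence \eqref{e:U} gives
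\[
\int_{T_\pm}f_\pm=m\,w_\pm,\qquad \int_{T_\pm}f_\pm^2=w_\pm,\qquad
\int_{T_\pm}|\nabla f_\pm|^2=\frac{\pi^2}{2}\cdot\frac{(1-\kappa)b+\kappa|\bd_\pm|^2}{w_\pm},
\]
where $|\bd_\pm|^2=w_\pm^2a\mp2w_\pm tc+t^2b$.

Define $u:=\pm w_\pm^2f_\pm$ on $T_\pm$. Both pieces vanish on the common side, so $u\in H^1(Q)$. Using
\[
w_+^3+w_-^3=2A,\quad w_+^5+w_-^5=2B,\quad w_+^3-w_-^3=2s(3+s^2),\quad w_+^4-w_-^4=8s(1+s^2),
\]
we find $\avg{u}=ms(3+s^2)$ and $\avg{u^2}=B$, so the square bracket in \eqref{e:transplant} is $\Var(u)$. Likewise,
\[
\frac{2}{\pi^2}\avg{|\nabla u|^2}=(1-\kappa+\kappa t^2)\,bA+\kappa aB-8\kappa c\,st\,(1+s^2).
\]
The last term has absolute value at most $4\kappa cA$, because $|t|\le1$ and
\[
A-2|s|(1+s^2)=(1-|s|)(1-|s|+2s^2)\ge0 .
\]
Now apply \eqref{e:Rayleigh}.
\end{proof}

\subsection*{Proof strategy for Theorem~\ref{t:Main}}
Set
\[
\varepsilon:=a+b-2 .
\]
By \eqref{e:area}, $\varepsilon\ge0$, with equality only if $a=b=1$ and $c=0$. Assuming \eqref{e:competitor}, we proceed in two steps.
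\begin{itemize}
\item \textbf{Step (I) (the diagonal vectors).} Lemmas~\ref{l:linear} and~\ref{l:waves} show that $\varepsilon$ is small and that $c$ is at most about $\varepsilon/2$ (Proposition~\ref{p:diagonals}).
\item \textbf{Step (II) (the crossing point).} In Lemma~\ref{l:transplant}, the offset $t$ costs $\kappa bt^2$. The unequal amplitudes make the offset $s$ gain at least $\kappa bs^2$ (Proposition~\ref{p:gain}). For the other diagonal the roles are reversed, so a weighted sum of the two inequalities eliminates $s$ and $t$.
\end{itemize}

\section{The square is the unique maximizer}\label{s:Max}

We now carry out the two steps. Throughout this section, $Q$ satisfies \eqref{e:competitor}.

\begin{proposition}[The diagonal vectors]\label{p:diagonals}
We have $\varepsilon\le\frac1{16}$ and $c\le\frac8{15}\varepsilon$.
\end{proposition}

\begin{proof}
Lemma~\ref{l:linear} and \eqref{e:swap} give $a,b\le12/\pi^2<\frac54$. By \eqref{e:area}, it follows that $c<\frac34$, and the inequality $(\frac54-a)(\frac54-b)\ge0$ becomes $\varepsilon\le\frac1{20}+\frac45c^2$. Lemma~\ref{l:waves} gives $(1+c^2)(2+\varepsilon-2c)\ge2$. Solving for $\varepsilon$ and using $c/(1+c^2)\le\frac12$, we obtain
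\begin{equation}\label{e:chain}
c\;\le\;2c\Bigl(1-\frac{c}{1+c^2}\Bigr)\;\le\;\varepsilon\;\le\;\frac1{20}+\frac45c^2 .
\end{equation}
In particular $c\le\frac1{20}+\frac35c$, so $c\le\frac18$. Then \eqref{e:chain} gives $c\le\varepsilon\le\frac1{20}+\frac1{80}=\frac1{16}$, and its middle inequality gives $\varepsilon\ge2c(1-\frac1{16})=\frac{15}{8}c$.
\end{proof}

\begin{proposition}[The crossing point]\label{p:gain}
We have
\begin{equation}\label{e:gain}
1-4\kappa c\;\le\;\kappa a+(1-\kappa)\,b+\kappa b\,(t^2-s^2),
\end{equation}
and the inequality is strict if $s\ne0$.
\end{proposition}

\begin{proof}
By \eqref{e:competitor}, we may drop the factor $2\mu_1(Q)/\pi^2$ from \eqref{e:transplant}. Since $B=A+s^2(7+5s^2)$ and $7+5s^2=2(3+s^2)+A$, the result can be written as
\[
(1-\kappa a+\kappa bs^2)\,A+s^2G\;\le\;\bigl((1-\kappa+\kappa t^2)\,b+4\kappa c\bigr)A,
\]
where
\[
G:=7+5s^2-m^2(3+s^2)^2-\kappa\bigl[\,2a(3+s^2)+(a+b)(1+3s^2)\bigr].
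\]
It remains to show that $G>0$. By Proposition~\ref{p:diagonals}, $a+b\le\frac{33}{16}$ and $ab=1+c^2\le\frac{257}{256}$. By Lemma~\ref{l:linear},
\[
a(3+s^2)\le\tfrac{36}{\pi^2}\,ab\le\tfrac92\cdot\tfrac{257}{256}\,m<\tfrac{11}{3}.
\]
Thus $G\ge g(s^2)$, where
\[
g(r):=7+5r-m^2(3+r)^2-\kappa\bigl[\tfrac{22}{3}+\tfrac{33}{16}(1+3r)\bigr].
\]
The quadratic $g$ is concave, and the bounds $m^2<0.6571$ and $\kappa<0.095$ give
\begin{align*}
g(0)&=7-9m^2-\tfrac{451}{48}\kappa\;>\;7-5.914-0.893\;>\;0,\\
g(1)&=12-16m^2-\tfrac{187}{12}\kappa\;>\;12-10.514-1.481\;>\;0 .
\end{align*}
Hence $g>0$ on $[0,1]$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{t:Main}]
Multiply \eqref{e:gain} by $a$, multiply its image under \eqref{e:swap} by $b$, and add. The terms $\pm\kappa ab\,(t^2-s^2)$ cancel, leaving
\[
(1-4\kappa c)(a+b)\;\le\;\kappa(a^2+b^2)+2(1-\kappa)\,ab\;=\;\kappa(a+b)^2+(2-4\kappa)(1+c^2).
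\]
Substituting $a+b=2+\varepsilon$ and dropping the term $-4\kappa c^2$, we obtain
\begin{equation}\label{e:final}
\varepsilon\;\le\;\kappa(4+\varepsilon)\,\varepsilon+\bigl[4\kappa(2+\varepsilon)+2c\bigr]\,c,
\end{equation}
with strict inequality unless $s=t=0$.

Since $\kappa<\frac1{10}$ and $c\le\varepsilon\le\frac1{16}$, we have $\kappa(4+\varepsilon)<\frac5{12}$, and the square bracket in \eqref{e:final} is less than $1$. By Proposition~\ref{p:diagonals}, the right side of \eqref{e:final} is therefore at most $(\frac5{12}+\frac8{15})\varepsilon=\frac{19}{20}\varepsilon$. This forces $\varepsilon=0$, so $a=b=1$ and $c=0$. Both sides of \eqref{e:final} now vanish, so $s=t=0$. Thus \eqref{e:competitor} holds only for the square, for which it is an equality.
\end{proof}

\begin{remark}
The proof also covers the degenerate quadrilaterals with $|s|=1$ or $|t|=1$, which are triangles, and gives $|Q|\mu_1(Q)<\pi^2$ for them. If $w_\pm=0$ in Lemma~\ref{l:transplant}, one omits $T_\pm$; the formulas for $\avg{u}$, $\avg{u^2}$ and $\avg{|\nabla u|^2}$ are unchanged. For nonconvex quadrilaterals, see~\cite[Proposition~5.1]{LX} and~\cite[Section~2]{Wang}.
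\end{remark}

\end{document}
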